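\documentclass{amsart}

\usepackage{mathtools,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Ideal classes of given order in pairs of real quadratic fields]{An elementary construction of pairs \\ of real quadratic fields \\ with ideal classes of a given order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let \(N \ge 2\) and \(m \ge 1\) be integers. Iizuka proved that \(N\) divides both class numbers for infinitely many pairs of real quadratic fields \(\QQ(\sqrt{D}), \QQ(\sqrt{D + m})\) with \(D \in \ZZ\). We give a short elementary proof. It shows moreover that both class groups can be made to contain an element of order \(N\), whether \(N\) is odd or even.
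\end{abstract}

\maketitle

\section{Introduction}

Every positive integer divides the class numbers of infinitely many quadratic fields. This is due to Nagell \cite{Nagell1922} for imaginary fields, and to Yamamoto \cite{Yamamoto1970} and Weinberger \cite{Weinberger1973} for real fields, where the fundamental unit is an additional obstacle.

Iizuka \cite{Iizuka2018} asked for such divisibility in several fields with consecutive radicands. He conjectured that, for each prime \(l\) and each \(k \ge 1\), there are infinitely many tuples \(\QQ(\sqrt{D}), \dots, \QQ(\sqrt{D + k})\) of real (resp.~imaginary) quadratic fields, with \(D \in \ZZ\), in which every class number is a multiple of \(l\). He proved the imaginary case with \(l = 3\) and \(k = 1\). Xie and Chao then studied the pairs \(\QQ(\sqrt{D}), \QQ(\sqrt{D + m})\). They obtained ideal classes of any odd order for imaginary pairs \cite{XieChao2020}, and divisibility by \(3\) for real pairs \cite{XieChao2022}.

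Recently Iizuka \cite{Iizuka2026} obtained divisibility by an arbitrary integer \(N\) for real pairs, together with ideal classes whose order is the odd part of \(N\). His proof uses Kummer theory and Chebotarev's density theorem for the odd part, genus theory for the \(2\)-part, and Siegel's theorem on integral points for the infinitude of the pairs. In this paper we prove the following statement with none of these tools.

\begin{theorem}\label{thm:main}
Let \(N \ge 2\) and \(m \ge 1\) be integers. There are infinitely many distinct pairs of real quadratic fields
\[
\left(\QQ(\sqrt{D}), \QQ(\sqrt{D + m})\right),
\qquad D \in \ZZ, \quad D > 0,
\]
in which both fields have an ideal class of order \(N\).
\end{theorem}

Both class numbers are then multiples of \(N\), and both class groups have elements of every order dividing \(N\). Thus Theorem~\ref{thm:main} contains all of \cite[Theorem~1.2]{Iizuka2026}, and it is stronger when \(4 \mid N\).

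From \cite{Iizuka2026} we take the shape \(t^{2n} - 2H^{n}t^{n} + c_{j}^{2}\) of the radicands and the form of the congruences imposed on \(t\). From Yamamoto \cite{Yamamoto1970} we take the idea of constructing two elements that generate \(n\)-th powers of ideals and showing by congruences that one fundamental unit cannot account for both; see also \cite[\S1.2]{GillibertLevin2018}.

The simplification comes from the order of the choices. In \cite{Iizuka2026} the exponent \(n\) is given, and one must find primes with prescribed power residue behavior. We first choose two moduli \(P\) and \(Q\), and then take \(n = \varphi(PQ)\), so that all \(n\)-th powers of units are trivial modulo \(PQ\). The independence of the two elements is then forced by taking \(H \equiv 1 \pmod{P}\) and \(H \equiv 0 \pmod{Q}\). The only facts about number fields that we use are the unique factorization of ideals, the finiteness of the class group, and the description of the integers and units of a real quadratic field.

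\section{Notation}\label{sec:notation}

Real quadratic fields are viewed inside the real numbers. For such a field \(F\), we write \(\mathcal{O}_{F}\) for its ring of integers and \(\Cl(F)\) for its ordinary class group. The positive units of \(\mathcal{O}_{F}\) are the powers of the fundamental unit \(\varepsilon > 1\).

Euler's function is denoted by \(\varphi\), and the \(2\)-adic valuation by \(v_{2}\). A rational number \(g\) is a \emph{unit modulo \(R\)} if its numerator and denominator are prime to \(R\). In that case \(\ord_{R}(g)\) is its order in \((\ZZ/R\ZZ)^{\times}\).

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Multiplicative orders}

The first lemma is a weak form of Zsigmondy's theorem \cite{Zsigmondy1892}. We prove it directly.

\begin{lemma}\label{lem:orders}
Let \(g_{1}, g_{2} > 1\) be rational numbers, and let \(M\) and \(B\) be positive integers. There is a positive integer \(R\), all of whose prime factors exceed \(B\), such that \(g_{j}\) is a unit modulo \(R\) and \(M \mid \ord_{R}(g_{j})\) for \(j = 1, 2\).
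\end{lemma}

\begin{proof}
Fix \(j\) and a prime \(p \mid M\), and write \(g_{j} = u/v\) with coprime integers \(u > v \ge 1\). For \(i \ge 0\), put
\[
d_{i} = u^{p^{i}} - v^{p^{i}}, \qquad
s_{i} = \frac{d_{i + 1}}{d_{i}} = \sum_{k = 0}^{p - 1} u^{kp^{i}}v^{(p - 1 - k)p^{i}} > p.
\]
Each \(d_{i}\) is prime to \(uv\), and \(s_{i} \equiv pv^{(p - 1)p^{i}} \pmod{d_{i}}\). Hence \(\gcd(s_{i}, d_{i}) \mid p\). As \(s_{0}, \dots, s_{i - 1}\) divide \(d_{i}\), at most one of the \(s_{i}\) is divisible by \(p^{2}\). For all large \(i\), therefore, \(s_{i}\) has a prime factor \(l \ne p\). This prime divides \(d_{i + 1}\) but not \(d_{i}\), so \(\ord_{l}(g_{j}) = p^{i + 1}\), and in particular \(l > p^{i + 1}\).

Choose such an \(l\) with \(p^{i + 1}\) larger than \(M\), \(B\), and the numerators and denominators of \(g_{1}\) and \(g_{2}\). The product \(R\) of the primes chosen for all pairs \((j, p)\) has the required properties.
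\end{proof}

\subsection{Criterion for an ideal class of order \(N\)}

\begin{lemma}\label{lem:criterion}
Let \(F\) be a real quadratic field, let \(N, R \ge 2\) be integers, and let \(\pi\colon \mathcal{O}_{F} \to \ZZ/R\ZZ\) be a ring homomorphism. Put \(n = \varphi(R)\). Let \(\alpha_{+}\) and \(\alpha_{-}\) be positive elements of \(\mathcal{O}_{F}\), each generating the \(n\)-th power of an ideal. Suppose that \(\pi(\alpha_{+})\) and \(\pi(\alpha_{-})\) are units, and that the group \(G\) they generate has a subgroup isomorphic to \((\ZZ/N\ZZ)^{\oplus 2}\). Then \(\Cl(F)\) has an element of order \(N\).
\end{lemma}

\begin{proof}
Let \(e\) be the exponent of \(\Cl(F)\). For \(\alpha \in \{\alpha_{+}, \alpha_{-}\}\), write \((\alpha) = \mathfrak{a}^{n}\) and \(\mathfrak{a}^{e} = (\beta)\) with \(\beta \in \mathcal{O}_{F}\) positive. Then \(\alpha^{e} = \varepsilon^{k}\beta^{n}\) for some \(k \in \ZZ\). It follows that \(\pi(\beta)\) is a unit, so \(\pi(\beta)^{n} = 1\) and \(\pi(\alpha)^{e} = \pi(\varepsilon)^{k}\).

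Thus the \(e\)-th powers of all elements of \(G\) lie in the cyclic group \(\langle \pi(\varepsilon) \rangle\). Hence \(e \cdot (\ZZ/N\ZZ)^{\oplus 2}\) is cyclic, which forces \(N \mid e\). A finite abelian group has elements of every order dividing its exponent.
\end{proof}

\section{Construction of the pairs}\label{sec:construction}

Fix \(N \ge 2\) and \(m \ge 1\), and put \(a_{1} = 4m + 1\) and \(a_{2} = 4m - 1\). The index \(j\) always runs over \(\{1, 2\}\). By Lemma~\ref{lem:orders}, choose a positive integer \(P\) whose prime factors exceed \(4m + 2\), and then a positive integer \(Q\) whose prime factors exceed \(P\), such that
\begin{equation}\label{eq:PQ}
2N \mid \ord_{P}\left(\frac{a_{j} + 1}{a_{j} - 1}\right), \qquad
\varphi(P) \mid \ord_{Q}(2a_{j}).
\end{equation}
Then \(P > 1\), the integers \(P\) and \(Q\) are coprime, and \(PQ\) is prime to \(2\), \(a_{j}\), and \(a_{j} \pm 1\). Put
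\[
n = \varphi(PQ), \qquad c_{1} = 4^{n + 1}m + 1, \qquad c_{2} = 4^{n + 1}m - 1.
\]
Since \(4^{n} \equiv 1 \pmod{PQ}\), we have
\begin{equation}\label{eq:c}
c_{j} \equiv a_{j} \pmod{PQ}, \qquad c_{1}^{2} - c_{2}^{2} = 4^{n + 2}m.
\end{equation}

By Hensel's lemma \cite[Chapter~II, \S2.2]{Serre1973}, a polynomial \(f \in \ZZ[X]\) with \(v_{2}(f(1)) > 2v_{2}(f'(1))\) has a root modulo every power of \(2\). This applies to \(X^{n} - c_{1}\), because \(2n + 2 > 2v_{2}(n)\). The moduli \(4^{n + 2}\), \(Pc_{1}c_{2}\), and \(Q\) are pairwise coprime, so we can choose an integer \(H > c_{1}\) with
\begin{equation}\label{eq:H}
H^{n} \equiv c_{1} \pmod{4^{n + 2}}, \quad
H \equiv 1 \pmod{Pc_{1}c_{2}}, \quad
H \equiv 0 \pmod{Q}.
\end{equation}

Put \(y = H^{n}\) and \(C_{j} = y^{2} - c_{j}^{2} > 0\). Then \(C_{j} \equiv 1 - a_{j}^{2} \pmod{P}\) and \(C_{j} \equiv -a_{j}^{2} \pmod{Q}\). Hence \(c_{1}c_{2}C_{1}C_{2}\) is prime to \(PQ\), and we can choose an integer \(t > H\) with
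\begin{equation}\label{eq:t}
t \equiv H \pmod{c_{1}c_{2}C_{1}C_{2}}, \qquad t \equiv 0 \pmod{PQ}.
\end{equation}
Finally, put \(x = t^{n}\) and
\[
\Delta_{j} = (x - y)^{2} - C_{j} = x^{2} - 2xy + c_{j}^{2}, \qquad
D_{j} = \frac{\Delta_{j}}{4^{n + 2}}.
\]

\begin{lemma}\label{lem:D}
The numbers \(D_{1}\) and \(D_{2}\) are positive non-square integers with \(D_{1} = D_{2} + m\). Moreover, \(C_{j} \mid x - y\) and \(\gcd(x, 2c_{j}) = 1\).
\end{lemma}

\begin{proof}
By \eqref{eq:c} and \eqref{eq:H}, \(4^{n + 2} \mid C_{j}\), and by \eqref{eq:t}, \(C_{j} \mid x - y\). So \(D_{j} \in \ZZ\), and \eqref{eq:c} gives \(D_{1} - D_{2} = m\). Since \(1 < C_{j} \le x - y\), we have
\[
(x - y - 1)^{2} < \Delta_{j} < (x - y)^{2}.
\]
Thus \(\Delta_{j}\), and with it \(D_{j}\), is positive and not a square. Lastly, \(t \equiv H \pmod{2c_{j}}\) by \eqref{eq:t}, and \(H\) is prime to \(2c_{j}\) by \eqref{eq:H}.
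\end{proof}

\section{Divisibility of class numbers}\label{sec:divisibility}

In this section we fix \(j\) and write \(a\), \(c\), \(\Delta\) for \(a_{j}\), \(c_{j}\), \(\Delta_{j}\). In the real quadratic field \(F = \QQ(\sqrt{D_{j}}) = \QQ(\sqrt{\Delta})\), consider the two positive elements
\[
\alpha_{\pm} = \frac{\bigl(x \pm (c + \sqrt{\Delta})\bigr)^{2}}{2(y \pm c)}.
\]
Their quotient is the explicit unit used in \cite{Iizuka2026}, but we do not need this fact.

\begin{lemma}\label{lem:alpha}
Each of \(\alpha_{+}\) and \(\alpha_{-}\) lies in \(\mathcal{O}_{F}\) and generates the \(n\)-th power of an ideal.
\end{lemma}

\begin{proof}
The element \(x \pm (c + \sqrt{\Delta})\) has trace \(2(x \pm c)\) and norm \((x \pm c)^{2} - \Delta = 2x(y \pm c)\). Hence \(\alpha_{\pm}\) has norm \(x^{2}\) and trace
\[
\frac{2(x \pm c)^{2}}{y \pm c} - 2x.
\]
By Lemma~\ref{lem:D}, \(y \pm c\) divides \(x - y\), and so it divides \(x \pm c\). The fraction above is therefore an integer. It divides \(2(x \pm c)^{2}\), so it is prime to \(x\) by the same lemma. Thus the trace and norm of \(\alpha_{\pm}\) are coprime integers. It follows that \(\alpha_{\pm} \in \mathcal{O}_{F}\), and that \((\alpha_{\pm})\) is coprime to its conjugate ideal. The product of these two ideals is \((t^{2})^{n}\), so each is an \(n\)-th power.
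\end{proof}

\begin{lemma}\label{lem:order-N}
The group \(\Cl(F)\) has an element of order \(N\).
\end{lemma}

\begin{proof}
Since \(PQ \mid x\), we have \(\Delta \equiv c^{2} \pmod{PQ}\). In particular \(2\Delta\) is prime to \(PQ\), so \(\mathcal{O}_{F}\) lies in the ring of numbers \(r + s\sqrt{\Delta}\) in which \(r, s \in \QQ\) have denominators prime to \(PQ\). The rule \(\pi(r + s\sqrt{\Delta}) = r + sc\) defines a homomorphism from this ring to \(\ZZ/PQ\ZZ\), and
\[
\pi(\alpha_{\pm}) = \frac{2c^{2}}{y \pm c} \in (\ZZ/PQ\ZZ)^{\times}.
\]
The group \(G\) generated by these two units contains
\[
u = \frac{2c^{2}}{y + c} \qquad\text{and}\qquad w = \left(\frac{y + c}{y - c}\right)^{2}.
\]
We have \(c \equiv a \pmod{PQ}\), \(y \equiv 0 \pmod{Q}\), and \(y \equiv 1 \pmod{P}\). Hence
\[
u \equiv 2a \pmod{Q}, \qquad
w \equiv 1 \pmod{Q}, \qquad
w \equiv \left(\frac{a + 1}{a - 1}\right)^{2} \pmod{P}.
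\]
By \eqref{eq:PQ}, the order of \(w\) is a multiple of \(N\), and the order of \(u\) is a multiple of \(\varphi(P)\), which is itself a multiple of \(N\).

Suppose that \(u^{k} \in \langle w \rangle\). Then \(u^{k} \equiv 1 \pmod{Q}\), so \(\varphi(P) \mid k\) by \eqref{eq:PQ}, and hence \(u^{k} \equiv 1 \pmod{P}\) as well. Thus \(\langle u \rangle \cap \langle w \rangle = \{1\}\). So \(G\) contains \(\langle u \rangle \times \langle w \rangle\), which contains a copy of \((\ZZ/N\ZZ)^{\oplus 2}\). In view of Lemma~\ref{lem:alpha}, we may now apply Lemma~\ref{lem:criterion} with \(R = PQ\).
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For every \(N \ge 2\), Lemmas~\ref{lem:D} and~\ref{lem:order-N} provide a positive integer \(D = D_{2}\) such that \(\QQ(\sqrt{D})\) and \(\QQ(\sqrt{D + m})\) are real quadratic fields, each with an ideal class of order \(N\).

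To obtain infinitely many pairs, we use the standard device of replacing \(N\) by \(kN\) for \(k = 1, 2, \dots\). Both fields of the \(k\)-th pair have an ideal class of order \(kN\), and hence one of order \(N\). Their class numbers are at least \(kN\), so any given field occurs for only finitely many \(k\). Hence infinitely many distinct pairs arise.

The two fields of the \(k\)-th pair also differ from each other once \(k\) is large. Indeed, if \(\QQ(\sqrt{D}) = \QQ(\sqrt{D + m})\), then the common square-free part of \(D\) and \(D + m\) divides \(m\), which allows only finitely many fields.
\end{proof}

\end{document}
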